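\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dkr}{\mathsf{d_{KR}}}
\newcommand{\dtv}{\mathsf{d_{TV}}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\Rm}{R_{\max,\rho}}
\newcommand{\Mm}{M_{\max,\rho}}

\title{Large inradii of Poisson--Laguerre tessellations\\ with arbitrary weight distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

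\begin{document}
\maketitle

\begin{abstract}
We study the largest inradii of a stationary Poisson--Laguerre tessellation in $\R^d$, $d\ge2$, whose weights are independent copies of a random variable $M\ge 0$. We show that the cells with large inradius form approximately a Poisson process whenever the tessellation exists, that is, whenever $\e M^d<\infty$, and we bound the error. Poisson limits were previously known for bounded weights, for power laws and, in the plane, under an exponential moment condition. We then identify the limit laws. For $d\ge3$ the scaling of the Poisson--Voronoi tessellation persists if and only if all exponential moments of $M^d$ are finite, and we give the corresponding criterion for $d=2$. A Fr\'echet limit occurs if and only if the tail of $M$ is regularly varying. For tails $\exp(-(\kappa+o(1))t^d)$ the ratio of weight and inradius of the largest cell jumps at an explicit critical value of $\kappa$. Weights in the Gumbel domain of attraction lead to a Gumbel limit if their auxiliary function is regularly varying, but not in general.
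\end{abstract}

\noindent\textbf{MSC:} 60D05, 60F05, 60G55, 60G70

\section{Introduction and main results}

This paper concerns the cells of a Poisson--Laguerre tessellation that have the largest inradii in a growing window. We prove a Poisson limit theorem for them which needs no assumption on the weights beyond the existence of the tessellation, and we describe how the tail of the weights determines the normalization.

Let $d\ge2$ and let $\eta$ be a Poisson process on $\R^d\times[0,\infty)$ with intensity measure $\mu:=\gamma\lambda_d\otimes\Q$. Here $\gamma>0$, $\lambda_d$ is the Lebesgue measure and $\Q$ is the distribution of a random weight, or mark, $M$. The Laguerre cell of $\bfx=(x,m)\in\eta$ is
$$
L(\bfx,\eta):=\{z\in\R^d:\|z-x\|^2-m^2\le\|z-y\|^2-t^2\text{ for all }(y,t)\in\eta\}.
$$
By a result of Lautensack and Zuyev \cite[Theorem 4.1]{LZ}, these cells almost surely tessellate $\R^d$ exactly if
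\begin{equation}\label{moment}
\e M^d<\infty,
\end{equation}
which is our only standing assumption. Recent work on Laguerre models includes limits of sequences of tessellations \cite{GW}, mixing \cite{PSP} and functional central limit theorems \cite{BGH}.

The inradius $r(\bfx,\eta)$ is the largest $r$ such that the ball $B^d(x,r)$ around the nucleus lies in $L(\bfx,\eta)$, and it is zero if $x\notin L(\bfx,\eta)$. Let $W$ be a convex body of volume one and $W_\rho:=\rho W$. We write $\Rm$ for the largest inradius with nucleus in $W_\rho$, and $(X_{\max,\rho},\Mm)$ for a point of $\eta$ that attains it.

For constant marks, i.e., for Poisson--Voronoi tessellations, the Gumbel limit of $\Rm$ is due to Calka and Chenavier \cite{CC}. Point process versions and rates can be found in \cite{Otto,PS21,PS22}, and a general approach through the typical cell in \cite{Ch}. The closest work to ours is that of Schulte and \v{S}varc Petr\'akov\'a \cite{SSP}. With $v_d$ the volume of the unit ball, they prove Poisson limits in three cases: for bounded marks, for $d=2$ and $\e e^{(4\gamma v_2+\eps)M^2}<\infty$, and for regularly varying tails with exponent $\alpha>d$. They ask what happens for unbounded light-tailed marks if $d\ge3$, and for other classes of mark distributions.

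To state our results, put
$$
b:=\gamma v_d,\qquad \Fb(t):=\p(M>t),\qquad H(t):=-\log\Fb(t),\qquad \Delta(t):=\e[M^d\ind{M>t}].
$$
With $M$ independent of $\eta$, the typical inradius is $R:=r((0,M),\eta+\delta_{(0,M)})$. Its tail is explicit (see Section \ref{sec:void}): for $u>0$,
\begin{equation}\label{T}
T(u):=\p(R>u)=\int e^{-V(s,u)}\,\dx\Q(s),\qquad V(s,u):=bu^d\,\e\Psi\Big(\frac{M^2-s^2}{u^2}\Big),
\end{equation}
where $\Psi(z):=\big(1+\sqrt{(1+z)^+}\big)^d-\big(\big(1-\sqrt{(1+z)^+}\big)^+\big)^d$. Our main result is a bound in the Kantorovich--Rubinstein distance $\dkr$, which dominates the total variation distance between the laws.

\begin{theorem}\label{thm:main}
Assume \eqref{moment}. For $u>0$ and a Borel set $B\subseteq\R^d$ of finite volume let
$$
\Xi_{B,u}:=\sum_{\bfx=(x,m)\in\eta}\ind{x\in B,\ r(\bfx,\eta)>u}\,\delta_{(x,m,r(\bfx,\eta))},
$$
and let $\Pi_{B,u}$ be a Poisson process with the same intensity measure $\gamma\lambda_d|_B\otimes\p((M,R)\in\cdot\,,R>u)$. Then
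$$
\dkr(\Xi_{B,u},\Pi_{B,u})\le C_d\,\gamma\lambda_d(B)T(u)\,\big(b\Delta(u/2)+\exp(-2^{-d-2}bu^d)\big),
$$
where $C_d$ depends only on $d$.
\end{theorem}

The factor $\gamma\lambda_d(B)T(u)$ is the expected number of points, and the last factor vanishes as $u\to\infty$ by \eqref{moment}.

For limit theorems we use the following notation. Given a function $Y(m,r)$ with values in $[0,\infty]$ and real functions $N_\rho(r)$, let
$$
\xi_\rho[Y,N_\rho]:=\sum\delta_{(x/\rho,\,Y(m,r),\,N_\rho(r))},
$$
where the sum runs over all $(x,m)\in\eta$ with $x\in W_\rho$ and inradius $r>0$. For a probability measure $\pi$ let $\zeta[\pi]$ be a Poisson process on $W\times[0,\infty]\times\R$ with intensity measure $\lambda_d|_W\otimes\pi\otimes e^{-z}\dx z$. We write $\xi_\rho[N_\rho]$ and $\zeta$ if the second coordinate is dropped. Convergence in distribution refers to $\rho\to\infty$ and the vague topology. By Lemma \ref{lem:transfer}, each convergence $\xi_\rho[Y,N_\rho]\tod\zeta[\pi]$ established below comes with
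\begin{equation}\label{argmax}
\big(X_{\max,\rho}/\rho,\ Y(\Mm,\Rm),\ N_\rho(\Rm)\big)\tod(X,Z,G),
\end{equation}
where $X\sim\operatorname{Unif}(W)$, $Z\sim\pi$ and the standard Gumbel variable $G$ are independent.

\begin{cor}\label{cor:main}
For every $\Q$ satisfying \eqref{moment},
$$
\xi_\rho[-\log(\gamma\rho^dT(r))]\tod\zeta\qquad\text{and}\qquad \sup_{u>0}\big|\p(\Rm\le u)-e^{-\gamma\rho^dT(u)}\big|\to0.
$$
In particular, $\Rm$ has the same limit laws, with the same normalizing constants, as the maximum of $\lfloor\gamma\rho^d\rfloor$ independent copies of $R$.
\end{cor}

We next translate this into conditions on $\Q$. For large $\rho$ let $u_\rho$ solve $\gamma\rho^dT(u_\rho)=1$. For a positive tail function $F$ and a positive measurable function $a$ we write $F\in\Gamma(a)$ if
\begin{equation}\label{Gamma}
\lim_{t\to\infty}F(t+za(t))/F(t)=e^{-z}\quad\text{for all }z\in\R.
\end{equation}
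This describes the Gumbel domain of attraction. Some statements use the condition
\begin{equation}\label{G}
\Fb\in\Gamma(a)\text{ for a regularly varying function }a,\tag{G}
\end{equation}
which holds for Weibull, gamma, lognormal and half-normal marks. For $\theta\ge0$ and $\kappa\in[0,\infty]$ define, with $\infty\cdot0:=0$,
$$
\phi(\theta):=\Psi(-\theta^2),\quad J_\kappa(\theta):=\kappa\theta^d+b\phi(\theta),\quad I(\kappa):=\min_{\theta\ge0}J_\kappa(\theta),\quad \kappa^*:=b\min_{0\le\theta<1}\frac{\phi(\theta)}{1-\theta^d}.
$$
The two terms of $J_\kappa(\theta)$ are the costs, on the scale $u^d$, of a mark $\theta u$ and of the empty region that this mark needs to reach inradius $u$.

\begin{theorem}\label{thm:phase}
Suppose that $\kappa:=\lim_{t\to\infty}H(t)/t^d$ exists in $[0,\infty]$.
\begin{itemize}
\item[a)] If $\kappa>\kappa^*$, then $J_\kappa$ has a unique minimizer $\theta_\kappa\in[0,1)$, and
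$$\xi_\rho[m/r,\ I(\kappa)(r^d-u_\rho^d)]\tod\zeta[\delta_{\theta_\kappa}].$$
One has $\theta_\kappa=0$ if and only if $d=2$ or $\kappa=\infty$.
\item[b)] If $\kappa<\kappa^*$, then $\xi_\rho[m/r,-\log(\gamma\rho^dT(r))]\tod\zeta[\delta_1]$. Under \eqref{G}, also
$$\xi_\rho[m/r,\ (r-u_\rho)/a(u_\rho)]\tod\zeta[\delta_1].$$
\item[c)] If $\kappa=\kappa^*$ and \eqref{G} holds, then $\xi_\rho[\kappa^*(r^d-u_\rho^d)]\tod\zeta$.
\end{itemize}
Moreover, $I(\kappa)u_\rho^d\sim\log\rho^d$ if $\kappa>0$.
\end{theorem}

The limit of $\Mm/\Rm$ is thus discontinuous in $\kappa$. For $d=2$ it drops from $1$ to $0$ at $\kappa^*=4b$. For $d=3$ it drops from $1$ to $(\sqrt7-1)/3$ at $\kappa^*=4b((5+2\sqrt7)/3)^{1/2}$.

Following \cite{SSP}, we call $\{s_\rho\}_{\rho\ge1}$ a \emph{correct shift} if $\gamma\rho^d\,\p(2^dbR^d\ge s_\rho+z)\to e^{-z}$ for all $z\in\R$. This is the scaling of the Voronoi case. The next result gives the exact range of validity of \cite[Theorems 1.1 and 1.3]{SSP}.

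\begin{theorem}\label{thm:shift}
\begin{itemize}
\item[a)] Let $d\ge3$. A correct shift exists if and only if $\e e^{cM^d}<\infty$ for all $c>0$. In this case every correct shift satisfies $\xi_\rho[m,2^dbr^d-s_\rho]\tod\zeta[\delta_A]$, where $A:=\operatorname{ess\,sup}M\in[0,\infty]$.
\item[b)] Let $d=2$. There are a correct shift and a probability measure $\pi$ on $[0,\infty)$ with $\xi_\rho[m,4br^2-s_\rho]\tod\zeta[\pi]$ if and only if
\begin{equation}\label{planar}
\lim_{u\to\infty}e^{4bu^2}\int_{(u,\infty)}e^{-V(s,u)}\,\dx\Q(s)=0.
\end{equation}
In this case $\dx\pi(s)=e^{2bs^2}\dx\Q(s)/\e e^{2bM^2}$, and one can take $s_\rho=\log(\gamma\rho^2)-2b\e M^2+\log\e e^{2bM^2}$.
\item[c)] Let $d=2$. Condition \eqref{planar} holds if $\Fb(t)=O(e^{-4bt^2})$. On the other hand, for every function $\omega\ge1$ tending to infinity there is a $\Q$ with $\Fb(t)=O(\omega(t)e^{-4bt^2})$ that has no correct shift.
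\end{itemize}
\end{theorem}

For bounded marks, Proposition \ref{prop:explicit} provides an explicit correct shift in every dimension; general formulas were given in \cite{SSP} for $d\le3$. At the other end of the scale, we extend \cite[Theorem 1.4]{SSP} from power laws almost to Gaussian tails and add the converse.

\begin{theorem}\label{thm:heavy}
\begin{itemize}
\item[a)] Some affine normalization of $\Rm$ converges to the Fr\'echet law with parameter $\alpha$ if and only if $\Fb$ is regularly varying with index $-\alpha$. A Weibull limit never occurs.
\item[b)] Let $a(t)\ge t^{\delta-1}$ for some $\delta>0$ and all large $t$. Then $T\in\Gamma(a)$ if and only if $\Fb\in\Gamma(a)$.
\end{itemize}
If the equivalent conditions in a) or b) hold, then $T\sim\Fb$, and with probability tending to one the largest inradius and the largest mark in $W_\rho$ belong to the same nucleus. Moreover, $\xi_\rho[m/r,N_\rho]\tod\zeta[\delta_1]$ with $N_\rho(r)=\alpha\log(r/u_\rho)$ in a) and $N_\rho(r)=(r-u_\rho)/a(u_\rho)$ in b).
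\end{theorem}

Part a) allows $\alpha=d$, subject to \eqref{moment}. Part b) covers lognormal and gamma marks and the tails $e^{-ct^p}$ with $p<2$. For $p=2$ the relation $T\sim\Fb$ can fail, see the end of Section \ref{sec:heavy}. One may now expect that marks from the Gumbel domain always give a Gumbel limit. This requires some regularity.

\begin{theorem}\label{thm:gumbel}
\begin{itemize}
\item[a)] Under \eqref{G} there is a function $\hat a$ with $\xi_\rho[(r-u_\rho)/\hat a(u_\rho)]\tod\zeta$.
\item[b)] There is a $\Q$ in the Gumbel domain of attraction for which no affine normalization of $\Rm$ has a non-degenerate limit.
\end{itemize}
\end{theorem}

So the non-linear normalization in Corollary \ref{cor:main} cannot be avoided. For irregular tails outside the scope of the above theorems, that corollary still gives a necessary and sufficient condition for a Gumbel limit, namely $T\in\Gamma(a)$ for some $a$. We do not have a simpler one in terms of $\Fb$.

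From \cite{SSP} we take the description of the inradius by an empty region, the use of the approximation theorem of \cite{BSY} together with the separation of nuclei with large inradii, and the idea of comparing inradii with marks for heavy tails, which was adapted there from work on random graphs such as \cite{BS}. To treat all $\Q$ at once, we let the localization radius depend on the mark and bound every error relative to the exceedance probability for a given mark. No asymptotics of $T$ are needed for this. The remaining theorems then reduce to a study of the typical cell.

Section \ref{sec:prelim} collects tools and basic estimates, and Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Theorems \ref{thm:phase}--\ref{thm:gumbel} are proved in Sections \ref{sec:phase}--\ref{sec:gumbel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson process approximation}

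For finite measures let $\dtv(\nu_1,\nu_2):=\sup_E|\nu_1(E)-\nu_2(E)|$. For finite point processes, $\dkr(\Xi,\Pi)$ is the supremum of $|\e h(\Xi)-\e h(\Pi)|$ over all measurable $h$ that are $1$-Lipschitz with respect to $\dtv$. We use the Mecke formula \cite[Theorem 4.1]{LP} and the following special case of \cite[Theorem 4.1]{BSY}, see also \cite[Theorem 2.3]{SSP}.

\begin{theorem}\label{thm:BSY}
Let $S(\bfx)\ni\bfx$ be closed sets depending measurably on $\bfx$. Let $g(\bfx,\varphi)\in\{0,1\}$ and $f(\bfx,\varphi)$ be measurable and depend on the configuration $\varphi$ only through $\varphi\cap S(\bfx)$, where $f$ takes values in a locally compact second countable Hausdorff space. Suppose that $\Xi:=\sum_{\bfx\in\eta}g(\bfx,\eta)\delta_{f(\bfx,\eta)}$ has a finite intensity measure $\mathbf L$. For a Poisson process $\Pi$ with finite intensity measure $\mathbf M$,
$$
\dkr(\Xi,\Pi)\le\dtv(\mathbf L,\mathbf M)+2\int\ind{S(\bfx)\cap S(\bfy)\ne\emptyset}\,q(\bfx,\bfy)\,\dx\mu^2(\bfx,\bfy),
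$$
where $q(\bfx,\bfy):=\e g(\bfx,\eta+\delta_\bfx)\,\e g(\bfy,\eta+\delta_\bfy)+\e[g(\bfx,\eta+\delta_\bfx+\delta_\bfy)g(\bfy,\eta+\delta_\bfx+\delta_\bfy)]$.
\end{theorem}

\subsection{Domains of attraction}\label{sec:evt}

The following facts are classical, see \cite[Chapters 0 and 1]{Res}. Non-degenerate limits of affinely normalized maxima of i.i.d.\ variables are of Gumbel, Fr\'echet or Weibull type. If the tail function $F$ is positive everywhere, the Weibull type is excluded, the Fr\'echet law with parameter $\alpha$ occurs if and only if $F$ is regularly varying with index $-\alpha$, and the Gumbel law occurs if and only if $F\in\Gamma(a)$ for some $a$.

It suffices to check \eqref{Gamma} for $z>0$, and the convergence is locally uniform. If $F\in\Gamma(a)$, then $a(t)=o(t)$, $F$ decays faster than every power, and
\begin{equation}\label{rep}
-\log F(t)\sim\int_{t_0}^t\frac{\dx s}{a(s)}
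\end{equation}
for some $t_0$. Hence, by Karamata's theorem, \eqref{G} implies that
\begin{equation}\label{karamata}
H\text{ is regularly varying with some index }p\ge0,\quad\text{and}\quad a(t)\sim\frac{t}{pH(t)}\text{ if }p>0.
\end{equation}

\subsection{Inradii and empty regions}\label{sec:void}

The signed distance from $x$ to the hyperplane that separates the cells of $(x,s)$ and $(y,t)$ is
\begin{equation}\label{signed}
\frac{\|y-x\|^2+s^2-t^2}{2\|y-x\|},
\end{equation}
and $r((x,s),\eta)$ is the positive part of the infimum of \eqref{signed} over the other points of $\eta$. For $x=0$, the expression \eqref{signed} is at most $u$ exactly if $(y,t)$ lies in
$$
D(s,u):=\{(y,t):(\|y\|-u)^2\le u^2-s^2+t^2\}=\{(y,t):t^2+2u\|y\|-\|y\|^2\ge s^2\}.
$$
This set increases in $u$ and decreases in $s$. Its sections for fixed $t$ are annuli or balls, which gives $\mu(D(s,u))=V(s,u)<\infty$. In particular, the infimum is almost surely attained, and $\{R>u\}=\{\eta(D(M,u))=0\}$ almost surely. This proves \eqref{T}; compare \cite[Lemma 2.4]{SSP}.

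The function $T$ is positive and continuous, and tends to zero. We write $\p_u:=\p(\,\cdot\mid R>u)$. Under $\p_u$ and given $M=s$, the process $\eta$ is Poisson with intensity measure $\mu$ restricted to the complement of $D(s,u)$.

The function $\Psi$ is continuous and non-decreasing, vanishes on $(-\infty,-1]$, and is continuously differentiable on $(-1,\infty)$ with $\Psi(0)=2^d$ and $\Psi'(0)=d2^{d-2}$. The function $\phi$ vanishes on $[1,\infty)$. On $[0,1]$ it is strictly decreasing and satisfies $\phi(\theta)\ge2d\sqrt{1-\theta^2}\ge1-\theta$. For $\theta\in[0,1)$ put $\chi(\theta):=d\phi(\theta)-\theta\phi'(\theta)>0$.

\begin{lemma}\label{lem:V}
The following statements hold, with all limits taken as $u\to\infty$.
\begin{itemize}
\item[a)] $V(s,u)\ge bu^d\phi(s/u)$ and $\sup_{s\ge0}|u^{-d}V(s,u)-b\phi(s/u)|\to0$. In particular, $V(s,u)\ge bu(u-s)$ for $u\ge1$.
\item[b)] $V(s,u)\le b\,\e[(u+M)^d\ind{M^2>s^2-u^2}]$ for $s\ge u$. In particular, $V((1+\eps)u,u)\to0$ for $\eps>0$.
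\item[c)] For $\bar\theta<1$, $u^{1-d}\partial_uV(s,u)=b\chi(s/u)+o(1)$ uniformly in $s\le\bar\theta u$.
\item[d)] For fixed $s$, $V(s,u)=2^dbu^d+d2^{d-2}bu^{d-2}(\e M^2-s^2+o(1))$.
\item[e)] If $M$ is unbounded, then $V(\sqrt{u^2+w},u)\to\infty$ for all $w\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in a) holds because $\Psi$ is monotone. The variable $\sup_{z\le0}(\Psi(z+M^2/u^2)-\Psi(z))$ tends to zero and is at most $C(1+M^d)$ for $u\ge1$, so dominated convergence gives the limit.

For b), note that if $s\ge u$, the section of $D(s,u)$ at $t$ lies in $B^d(0,u+t)$ and is a null set unless $t^2>s^2-u^2$.

For c), the function $\tilde\Psi(z):=d\Psi(z)-2z\Psi'(z)$ is continuous and bounded by $C(1+|z|^{d/2})$ in absolute value on $[-\bar\theta^2,\infty)$. Hence
\begin{equation}\label{deriv}
\partial_uV(s,u)=bu^{d-1}\e\tilde\Psi((M^2-s^2)/u^2),
\end{equation}
and we conclude as in a), using $\tilde\Psi(-\theta^2)=\chi(\theta)$.

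Part d) follows by dominated convergence from $|\Psi(z)-\Psi(0)|\le C(|z|+|z|^{d/2})$. Part e) holds because $D(\sqrt{u^2+w},u)$ contains all $(y,t)$ with $|\|y\|-u|\le1$ and $t^2\ge w+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $u>0$ and define $\ell(s):=\max\{s,u\}$ and $S(x,s):=B^d(x,6\ell(s))\times[0,\infty)$. Translations act on the spatial coordinate.

\begin{lemma}\label{lem:geom}
Suppose that $\Fb(u)\le1/2$. Let $s\ge0$ and $\ell:=\ell(s)$. Then
\begin{itemize}
\item[a)] $\mu(D(s,2\ell)\setminus S(0,s))\le2^db\Delta(u)$,
\item[b)] $\mu\big((S(0,s)\cap D(s,2\ell))\setminus D(s,u)\big)\ge bu^d$,
\item[c)] $\mu\big((S(y,t)\cap(D(t,u)+y))\setminus D(s,u)\big)\ge2^{-d-1}bu^d$ if $t\le u/2$ and $\|y\|\ge2u$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(z,w)\in D(s,2\ell)$ and $\|z\|>6\ell$, then $w^2\ge\|z\|^2-4\ell\|z\|\ge\|z\|^2/3$. Thus $\|z\|\le2w$ and $w>u$, which gives a).

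Every $(z,w)\in D(s,u)$ with $w\le u$ satisfies $\|z\|\le(1+\sqrt2)u<5u/2$. Hence the set in b) contains $\{5\ell/2\le\|z\|\le3\ell\}\times[0,u]$, whose measure is at least $(3^d-(5/2)^d)bu^d/2\ge bu^d$.

For c), consider the ball $U:=B^d(y+uy/\|y\|,u/2)$. Its points $z$ satisfy $\|z\|\ge5u/2$ and $(\|z-y\|-u)^2\le u^2/4\le u^2-t^2$. So the set in c) contains $U\times[0,u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\tau:=\gamma\lambda_d(B)T(u)$ and $\eps_u:=b\Delta(u/2)+\exp(-2^{-d-2}bu^d)$. Comparing both processes with the empty configuration shows that their distance is at most $2\tau$. We may therefore assume $\eps_u\le2^{-d-1}$. Then $2^db\Delta(u)\le1/2$ and $bu^d\ge1$, so that $\Fb(u)\le\Delta(u)/u^d\le1/2$.

Define the localized inradius $\tilde r(\bfx,\varphi):=r(\bfx,\varphi\cap S(\bfx))\in[0,\infty]$, which is at least $r(\bfx,\varphi)$. Let $\tilde\Xi$ be defined like $\Xi_{B,u}$ with $\tilde r$ in place of $r$. For a point with mark $s$ added to $\eta$, Lemma \ref{lem:geom} a) gives
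$$
p(s):=\p(\tilde r>u)=\exp\big(-\mu(D(s,u)\cap S(0,s))\big)\le2e^{-V(s,u)}.
$$
Consequently,
\begin{equation}\label{ptilde}
\gamma\lambda_d(B)\,\e p(M)\le2\tau.
\end{equation}

If $\tilde r>u$ and $\tilde r\ne r$, then either $\tilde r>2\ell(s)$, or $\eta$ has a point in $D(s,2\ell(s))\setminus S(0,s)$. The first event has probability at most $p(s)e^{-bu^d}$ by Lemma \ref{lem:geom} b). The second is independent of $\tilde r$ and has probability at most $2^db\Delta(u)$. By the Mecke formula and \eqref{ptilde}, the expected number of nuclei in $B$ with $\tilde r>u$ and $\tilde r\ne r$ is thus at most $2^{d+1}\tau\eps_u$. This number bounds both $\dkr(\Xi_{B,u},\tilde\Xi)$ and the distance $\dtv$ of the two intensity measures.

We apply Theorem \ref{thm:BSY} to $\tilde\Xi$ and $\Pi_{B,u}$, and it remains to bound the integral there. Write $\bfx=(x,s)$ and $\bfy=(y,t)$. The integrand vanishes unless $x\in B$, and by symmetry we may restrict to $s\le t$ at the cost of a factor $2$. Then $S(\bfx)\cap S(\bfy)\ne\emptyset$ implies $\|x-y\|\le12\ell(t)$.

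Suppose first that $t>u/2$, so that $\ell(t)\le2t$. Adding points does not increase inradii, whence $q(\bfx,\bfy)\le2p(s)$. The integral over such $\bfy$ is at most $2\cdot24^db\Delta(u/2)\,p(s)$.

Suppose now that $t\le u/2$, so that $\ell(s)=\ell(t)=u$. Lemma \ref{lem:geom} c) gives $p(t)\le\exp(-2^{-d-1}bu^d)$. The two signed distances \eqref{signed} between $\bfx$ and $\bfy$ add up to $\|x-y\|$, so the second term of $q(\bfx,\bfy)$ vanishes if $\|x-y\|<2u$. Otherwise it is at most the probability that $\eta$ avoids both $S(\bfx)\cap(D(s,u)+x)$ and $S(\bfy)\cap(D(t,u)+y)$. By Lemma \ref{lem:geom} c), this probability is at most $p(s)\exp(-2^{-d-1}bu^d)$. The integral over such $\bfy$ is therefore at most $2\cdot12^dbu^d\exp(-2^{-d-1}bu^d)\,p(s)$.

Both bounds are at most $C_d\eps_up(s)$. Integrating over $\bfx$ and using \eqref{ptilde} finishes the proof.
\end{proof}

The next lemma reduces all our limit theorems to statements about $(M,R)$.

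\begin{lemma}\label{lem:transfer}
Let $N_\rho:(0,\infty)\to\R$ be continuous and non-decreasing with $\gamma\rho^d\,\p(R>0,N_\rho(R)>z)\to e^{-z}$ for all $z\in\R$. Suppose that $\p_u(Y(M,R)\in\cdot)\to\pi$ weakly on $[0,\infty]$ as $u\to\infty$. Then $\xi_\rho[Y,N_\rho]\tod\zeta[\pi]$, and \eqref{argmax} holds.
\end{lemma}

\begin{proof}
For large $\rho$ we have $\{N_\rho>z\}=(u_{\rho,z},\infty)$, where $\gamma\rho^dT(u_{\rho,z})\to e^{-z}$ and hence $u_{\rho,z}\to\infty$. By Theorem \ref{thm:main}, the restriction of $\xi_\rho[Y,N_\rho]$ to $W\times[0,\infty]\times(z,\infty)$ has total variation distance $o(1)$ from a Poisson process with the same intensity measure. For a Borel set $B\subseteq W$, a $\pi$-continuity set $E$ and $z'\ge z$, this measure gives $B\times E\times(z',\infty)$ the mass
$$
\lambda_d(B)\,\gamma\rho^dT(u_{\rho,z'})\,\p_{u_{\rho,z'}}(Y(M,R)\in E)\to\lambda_d(B)\pi(E)e^{-z'}.
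$$
So the finite intensity measures converge weakly. The restricted processes therefore converge in distribution in the weak topology, which implies the first claim. The point with the largest last coordinate is an almost surely continuous function of the restricted limit, provided that the latter is non-empty. This fails with probability $\exp(-e^{-z})$, and $z\to-\infty$ gives \eqref{argmax}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Since $T$ is continuous, $N_\rho=-\log(\gamma\rho^dT)$ satisfies the assumption of Lemma \ref{lem:transfer}. For fixed $K$, Theorem \ref{thm:main} gives the second claim uniformly over all $u$ with $\gamma\rho^dT(u)\le K$. For the other $u$, both terms are at most $e^{-K}+o(1)$ by monotonicity. Now let $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:phase}}\label{sec:phase}

\subsection{The mark of a cell with large inradius}

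Let $\Theta_\kappa$ be the set of minimizers of $J_\kappa$.

\begin{lemma}\label{lem:var}
The function $I$ is continuous on $[0,\infty]$, and $I(\kappa)=\kappa$ for $\kappa\le\kappa^*$. For $\kappa\ge\kappa^*$ there is exactly one minimizer $\theta_\kappa$ in $[0,1)$, and
$$
\Theta_0=[1,\infty),\qquad\Theta_\kappa=\{1\}\ \ (0<\kappa<\kappa^*),\qquad\Theta_{\kappa^*}=\{\theta_{\kappa^*},1\},\qquad\Theta_\kappa=\{\theta_\kappa\}\ \ (\kappa>\kappa^*).
$$
Moreover, $b\chi(\theta_\kappa)=dI(\kappa)$, and $\theta_\kappa=0$ if and only if $d=2$ or $\kappa=\infty$.
\end{lemma}

\begin{proof}
The minimum of $J_\kappa$ is attained in $[0,1]$, so $I$ is Lipschitz on $[0,\infty)$. Continuity at $\infty$ follows from $\min\{\kappa\eps^d,b\phi(\eps)\}\le I(\kappa)\le b\phi(0)=I(\infty)$.

The other claims are immediate for $\kappa\in\{0,\infty\}$, so let $0<\kappa<\infty$. Then $J_\kappa$ increases strictly on $[1,\infty)$, $J_\kappa(1)=\kappa$, and
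$$
J_\kappa(\theta)-\kappa=(1-\theta^d)\Big(\frac{b\phi(\theta)}{1-\theta^d}-\kappa\Big),\qquad0\le\theta<1.
$$
The quotient tends to infinity as $\theta\uparrow1$, so it attains its minimum $\kappa^*>0$. The list of minimizers follows once we know that $[0,1)$ contains at most one of them. With $\theta=1/\cosh\sigma$ one has $1\pm\sqrt{1-\theta^2}=\theta e^{\pm\sigma}$ and
$$
J_\kappa'(\theta)=d\theta^{d-1}\Big(\kappa-\frac{2b\cosh((d-1)\sigma)}{\sinh\sigma}\Big).
$$
The last quotient is strictly log-convex in $\sigma>0$. Hence, within $(0,1)$, the function $J_\kappa'$ has at most two zeros and the set $\{J_\kappa'>0\}$ is an interval. Two minimizers in $[0,1)$ would force the sign pattern $+,-,+$, which is impossible.

From $\theta_\kappa J_\kappa'(\theta_\kappa)=0$ we get $b\chi(\theta_\kappa)=dJ_\kappa(\theta_\kappa)$. For $d=2$ we have $\phi(\theta)=4\sqrt{1-\theta^2}$ on $[0,1]$. Thus $\kappa^*=4b$, and $J_\kappa\ge J_{\kappa^*}\ge4b=J_\kappa(0)$ for $\kappa\ge\kappa^*$. For $d\ge3$, zero is not a minimizer, because
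\begin{equation}\label{Jzero}
J_\kappa(\theta)=2^db-d2^{d-2}b\theta^2+o(\theta^2)\quad\text{as }\theta\to0.
\end{equation}
This completes the proof.
\end{proof}

For $d=3$, the function $\phi(\theta)/(1-\theta^3)=2(4-\theta^2)\sqrt{1-\theta^2}/(1-\theta^3)$ has a single critical point in $(0,1)$, which solves $3\theta^2+2\theta=2$. This gives the values in the introduction.

In view of Theorem \ref{thm:gumbel}, we work under a slightly weaker assumption than in Theorem \ref{thm:phase}. Up to and including Proposition \ref{prop:excess}, $u$ tends to infinity along a sequence such that, for some $\kappa\in[0,\infty]$,
\begin{equation}\label{seq}
H(\theta u)/u^d\to\kappa\theta^d\quad\text{for all }\theta>0.
\end{equation}

\begin{lemma}\label{lem:LD}
One has $-u^{-d}\log T(u)\to I(\kappa)$, and $\p_u(\operatorname{dist}(M/u,\Theta_\kappa)\ge\eps)\to0$ for all $\eps>0$.
\end{lemma}

\begin{proof}
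We use Laplace's method. By \eqref{seq}, $-u^{-d}\log\p(M\ge\theta u)\to\kappa\theta^d$ for all $\theta\ge0$. For $\theta\in\Theta_\kappa$, Lemma \ref{lem:V} a) yields
$$
T(u)\ge\p(M\ge\theta u)e^{-V(\theta u,u)}=\exp(-(I(\kappa)+o(1))u^d).
$$
For $0\le\theta<\theta'\le\infty$ it yields, with $\phi(\infty):=0$,
$$
\p(R>u,\ \theta u\le M\le\theta'u)\le\p(M\ge\theta u)\exp(-b\phi(\theta')u^d).
$$
The half-line is covered by finitely many intervals $[\theta,\theta']$ with $\kappa\theta^d+b\phi(\theta')\ge I(\kappa)-\eps$. The points at distance at least $\eps$ from $\Theta_\kappa$ are covered by finitely many intervals with $\kappa\theta^d+b\phi(\theta')>I(\kappa)$. Both claims follow.
\end{proof}

\subsection{The excess over a high level}

Fix $\bar\theta\in(0,1)$, with $\bar\theta>\theta_\kappa$ if $\kappa\ge\kappa^*$, and fix $z>0$. We treat the marks below and above $\bar\theta u$ separately.

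\begin{lemma}\label{lem:small}
If $\kappa\ge\kappa^*$ and $u'-u\sim zu^{1-d}/(dI(\kappa))$, then
$$\p_u(R>u',M\le\bar\theta u)=e^{-z}\p_u(M\le\bar\theta u)+o(1).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:V} c), uniformly in $s\le\bar\theta u$,
$$
\p_u(R>u'\mid M=s)=e^{V(s,u)-V(s,u')}=\exp\Big(-z\,\frac{b\chi(s/u)}{dI(\kappa)}\Big)+o(1).
$$
By Lemma \ref{lem:LD}, the marks $s\le\bar\theta u$ with $|s/u-\theta_\kappa|\ge\eps$ have vanishing probability under $\p_u$. The claim follows since $\chi$ is continuous and $b\chi(\theta_\kappa)=dI(\kappa)$.
\end{proof}

For marks close to $u$, Lemma \ref{lem:V} c) does not apply. Here we condition on $\eta$ instead of $M$, and follow the mark that is needed to reach a given inradius.

\begin{lemma}\label{lem:large}
If $\kappa\le\kappa^*$, \eqref{G} holds and $u'-u\sim za(u)$, then
$$\p_u(R>u',M>\bar\theta u)=e^{-z}\p_u(M>\bar\theta u)+o(1).$$
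\end{lemma}

\begin{proof}
For $v>0$ define $\Sigma_v\ge0$ by
$$
\Sigma_v^2:=\max_{(y,t)\in\eta}(t^2+2v\|y\|-\|y\|^2)^+.
$$
This is non-decreasing in $v$. If $\Sigma_v>0$, then $R>v$ is equivalent to $M>\Sigma_v$. Let $0<\eps<\min\{1/2,1-\bar\theta\}$ and consider the event
$$
E_u:=\{\Sigma_u\ge(1-\eps)u\}\cap\{t\le\eps\max\{u,\|y\|\}\text{ for all }(y,t)\in\eta\},
$$
which depends only on $\eta$. We first show that
\begin{equation}\label{symdiff}
\p_u(E_u\,\triangle\,\{M>\bar\theta u\})\to0.
\end{equation}
On $E_u\cap\{R>u\}$ we have $M>\bar\theta u$. For the other direction, Lemma \ref{lem:LD} allows us to assume $M=s\ge(1-\eps/2)u$. Given this and $R>u$, the first condition in $E_u$ fails with probability $\exp(V(s,u)-V((1-\eps)u,u))$. By Lemma \ref{lem:V} a), this tends to zero uniformly in $s$. The second condition fails with probability at most $b\eps^{-d}\Delta(\eps u)\to0$, since the conditioning only removes points. This proves \eqref{symdiff}.

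Now suppose that $E_u$ occurs and that $u$ is so large that $u<u'\le(1+\eps/4)u$. For $v\in\{u,u'\}$ let $(y_v,t_v)$ attain the maximum defining $\Sigma_v$. A point of $\eta$ with $\|y\|>3u$ satisfies $t^2+2v\|y\|-\|y\|^2\le\|y\|(2v-\frac34\|y\|)<0$. Hence $\|y_v\|\le3u$ and $t_v\le3\eps u$. From
$$
(1-\eps)^2u^2\le\Sigma_v^2=v^2+t_v^2-(\|y_v\|-v)^2
$$
we obtain $\Sigma_v=(1+O(\eps))u$ and $\|y_v\|=(1+O(\sqrt\eps))u$, with absolute constants. Maximality gives
$$
2(u'-u)\|y_u\|\le\Sigma_{u'}^2-\Sigma_u^2\le2(u'-u)\|y_{u'}\|,
$$
so that $\Sigma_{u'}-\Sigma_u=(1+O(\sqrt\eps))(u'-u)$. By the uniform convergence theorem for regularly varying functions, $a(\Sigma_u)/a(u)=1+O(\eps)+o(1)$. Since \eqref{Gamma} holds locally uniformly, $\Fb(\Sigma_{u'})/\Fb(\Sigma_u)=e^{-z}+O(\sqrt\eps)+o(1)$ uniformly on $E_u$. Therefore
$$
\p(R>u',E_u)=\e[\mathbf 1_{E_u}\Fb(\Sigma_{u'})]=\big(e^{-z}+O(\sqrt\eps)+o(1)\big)\,\p(R>u,E_u).
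$$
Divide by $T(u)$, use \eqref{symdiff} and let $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:excess}
If $\kappa>\kappa^*$, put $\tilde a(u):=u^{1-d}/(dI(\kappa))$. If $\kappa\le\kappa^*$, assume \eqref{G} and put $\tilde a:=a$. Then $T(u')/T(u)\to e^{-z}$ whenever $u'-u\sim z\tilde a(u)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:LD}, $\p_u(M\le\bar\theta u)$ tends to one if $\kappa>\kappa^*$ and to zero if $\kappa<\kappa^*$. In these cases apply Lemma \ref{lem:small} and Lemma \ref{lem:large}, respectively. If $\kappa=\kappa^*$, then \eqref{seq} forces $p=d$ in \eqref{karamata}, so that $a(u)\sim u^{1-d}/(dI(\kappa))$. Both lemmas then apply to the same $u'$, and we add their conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
Now \eqref{seq} holds along every sequence. So $T\in\Gamma(\tilde a)$ in the cases of Proposition \ref{prop:excess}. Since $(u^d+z/c)^{1/d}=u+(z+o(1))u^{1-d}/(dc)$ for $c>0$, all normalizations in the theorem satisfy the first assumption of Lemma \ref{lem:transfer}. The asymptotics of $u_\rho$ follow from Lemma \ref{lem:LD}. It remains to find the limit of $M/R$ under $\p_u$.

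If $\kappa>0$, then $I(\kappa)>0$. Lemma \ref{lem:LD} shows that $R/u\to1$ in probability, and it gives the limit of $M/u$ for $\kappa\ne\kappa^*$.

If $\kappa=0$, then $T(u)=e^{-o(u^d)}$, and Lemma \ref{lem:V} a) gives
$$
\p(R>\max\{u,(1+\eps)M\})\le\exp\big(-b\phi(1/(1+\eps))u^d\big)=o(T(u)).
$$
The event $u<R\le M/(1+\eps)$ requires a point of $\eta$ in $D(M,M/(1+\eps))$. Thus, by Lemma \ref{lem:V} b),
$$
\p_u(R\le M/(1+\eps))\le\sup_{v\ge u}V((1+\eps)v,v)\to0.
$$
Hence $M/R\to1$ in probability.
\end{proof}

\section{Correct shifts}\label{sec:shift}

\subsection{Proof of Theorem \ref{thm:shift}}

\begin{lemma}\label{lem:nec}
If a correct shift exists, then $T((u^d+z/(2^db))^{1/d})/T(u)\to e^{-z}$ as $u\to\infty$ for all $z\in\R$, and $-\log T(u)\sim2^dbu^d$.
\end{lemma}

\begin{proof}
Given $u$, define $\rho$ by $\gamma\rho^dT(u)=1$. By monotonicity, the convergence defining a correct shift is locally uniform and $2^dbu^d-s_\rho\to0$. This gives the first claim, and the second follows from \eqref{rep}.
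\end{proof}

\begin{lemma}\label{lem:dom}
Let $d=2$ and $\bar m:=\e M$. Then $4bu^2-V(s,u)\le4bs^2$ for all $s\ge0$, and
$$4bu^2-V(s,u)\le4bs^2-b\bar ms/2\quad\text{for }2\bar m\le s\le u.$$
\end{lemma}

\begin{proof}
The first bound follows from $\phi(\theta)\ge4(1-\theta^2)$. For the second put $w:=(u^2-s^2+\bar m^2)^{1/2}\in[\bar m,u]$. Since $\Psi(z)\ge4\sqrt{1+z}$ for $z\ge-1$, Jensen's inequality gives $V(s,u)\ge4bu\,\e\sqrt{u^2-s^2+M^2}\ge4buw$. Furthermore,
$$
u^2-uw\le s^2-w(u-w)\qquad\text{and}\qquad u-w=\frac{s^2-\bar m^2}{u+w}\ge\frac{s^2}{4u}.
$$
Both $s$ and $w$ are at least $\bar m$, and one of them is at least $u/2$. Hence $ws/u\ge\bar m/2$ and $w(u-w)\ge\bar ms/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
a) The moment condition is equivalent to $H(t)/t^d\to\infty$. If it holds, then $2^dbu_\rho^d$ is a correct shift by Proposition \ref{prop:excess}, as $I(\infty)=2^db$. If it fails, then $H(t_n)\le Kt_n^d$ for some $K<\infty$ and $t_n\to\infty$. By \eqref{Jzero} there is a $\theta>0$ with $J_K(\theta)<2^db$. For $u=t_n/\theta$ we get
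$$
T(u)\ge\Fb(t_n)e^{-V(t_n,u)}\ge\exp(-(J_K(\theta)+o(1))u^d),
$$
and Lemma \ref{lem:nec} rules out a correct shift.

For $s<s'<A$, Lemma \ref{lem:V} d) and $d\ge3$ give $\p_u(M\le s)\le e^{V(s',u)-V(s,u)}/\Fb(s')\to0$. So $M\to A$ under $\p_u$, and Lemma \ref{lem:transfer} applies.

b) The integral in \eqref{planar} equals $P(u):=\p(M>u,R>u)$. Assume \eqref{planar} and, excluding a trivial case, $\bar m>0$. For $s\ge u$ we have $\Fb(s)\le e^{V(s,u)}P(u)$. With $s=2u$, Lemma \ref{lem:V} b) shows that all moments of $M$ are finite. The same lemma then gives $V(u+u^{-1/2},u)\to0$. With $s=u+u^{-1/2}$ we obtain $\Fb(s)\le\exp(-4bs^2+12b\sqrt s)$ for large $s$. Therefore $\e\exp(4bM^2-b\bar mM/2)<\infty$.

By Lemma \ref{lem:V} d), Lemma \ref{lem:dom} and dominated convergence on $[0,u]$, and by \eqref{planar} on $(u,\infty)$,
$$
e^{4bu^2-V(s,u)}\to e^{2b(s^2-\e M^2)}\quad\text{in }L^1(\Q).
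$$
Thus $T(u)\sim\exp(-4bu^2-2b\e M^2)\,\e e^{2bM^2}$, and $\p_u(M\in\cdot)$ converges to the stated $\pi$. Lemma \ref{lem:transfer} gives the convergence with the stated shift. Any two correct shifts differ by $o(1)$, so they lead to the same limit.

Conversely, assume the convergence for some correct shift and some $\pi$ on $[0,\infty)$. Fatou's lemma, applied to the open set $W\times[0,K)\times(0,\infty)$, gives
$$\liminf_{\rho\to\infty}\gamma\rho^2\,\p(M<K,\ 4bR^2>s_\rho)\ge\pi([0,K)).$$
If $\gamma\rho^2T(u)=1$, the events $\{R>u\}$ and $\{4bR^2>s_\rho\}$ are nested and have asymptotically equal probabilities. Hence $\liminf_{u\to\infty}\p_u(M<K)\ge\pi([0,K))$ for all $K$, and so $\p_u(M>u)\to0$. Since $\p(M<K,R>u)\le e^{4b(K^2-u^2)}$ by Lemma \ref{lem:dom}, we also get $T(u)=O(e^{-4bu^2})$. Together these give \eqref{planar}.

c) Let $\Fb(t)\le Ce^{-4bt^2}$. For bounded marks \eqref{planar} is trivial. Otherwise use
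$$
P(u)\le\Fb\big(\sqrt{u^2+K}\big)+\Fb(u)\exp\big(-V\big(\sqrt{u^2+K},u\big)\big).
$$
By Lemma \ref{lem:V} e), $\limsup_{u\to\infty}e^{4bu^2}P(u)\le Ce^{-4bK}$, and we let $K\to\infty$.

For the counterexample put $t_0:=0$, $p_0:=1$ and $p_n:=n\exp(8bt_{n-1}^2-4bt_n^2)$. Choose $t_n\ge2t_{n-1}+2$ inductively so large that $p_n\le p_{n-1}/2$, $p_nt_n^2\le2^{-n}$ and $p_n\le\omega(t)e^{-4bt^2}$ for all $t\le t_n$. The last requirement can be met since $\omega\ge1$ and $\omega(t)\to\infty$. Let $\Q$ have mass $p_n$ at $t_n$ for $n\ge1$, and the remaining mass at $0$. Then \eqref{moment} holds and $\Fb(t)\le2\omega(t)e^{-4bt^2}$.

Let $u^2=t_n^2-t_{n-1}^2-j$ with $j\in\{0,1\}$. As $M>t_{n-1}$ implies $M\ge t_n\ge u$, Lemma \ref{lem:V} b) gives $V(t_n,u)\le4b\Delta(t_{n-1})\to0$. Lemma \ref{lem:dom} gives $\p(R>u,M\le t_{n-1})\le e^{4b}p_n/n$. Hence $T(u)\sim\p(M\ge t_n)$ for both values of $j$. By Lemma \ref{lem:nec}, there is no correct shift.
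\end{proof}

\subsection{An explicit shift for bounded marks}

\begin{prop}\label{prop:explicit}
Let $M$ be bounded and $\Lambda(w):=w+\log T((w/(2^db))^{1/d})$, with $T$ given by \eqref{T}. Put $w_0:=\log(\gamma\rho^d)$ and $w_{k+1}:=w_0+\Lambda(w_k)$. Then $w_{\lfloor d/2\rfloor}$ is a correct shift.
\end{prop}

\begin{proof}
By \eqref{T} and \eqref{deriv}, $V(s,u)=2^dbu^d(1+O(u^{-2}))$ and $\partial_uV(s,u)=d2^dbu^{d-1}(1+O(u^{-2}))$ uniformly in $s\le A$. Hence $\Lambda(w)=O(w^{1-2/d})$ and $\Lambda'(w)=O(w^{-2/d})$. By Proposition \ref{prop:excess}, $w^*:=2^dbu_\rho^d$ is a correct shift, and it solves $w^*=w_0+\Lambda(w^*)$. Induction and the mean value theorem give $w_k-w^*=O(w_0^{1-2(k+1)/d})$, which tends to zero for $k=\lfloor d/2\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{thm:heavy}}\label{sec:heavy}

\begin{lemma}\label{lem:equiv}
Let $F$ be one of the functions $\Fb$ and $T$. Suppose that $F$ is regularly varying, or that $F\in\Gamma(a)$ with $a(t)\ge t^{\delta-1}$ for some $\delta\in(0,1)$ and all large $t$. Then
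$$T(u)\sim\Fb(u)\sim\p(R>u,M>u)\quad\text{as }u\to\infty.$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:V} a) and b) give, for $\eps\in(0,1)$,
\begin{equation}\label{sandwich}
(1-o(1))\Fb((1+\eps)u)\le\p(R>u,M>u)\le T(u)\le\Fb((1-\eps)u)+e^{-b\phi(1-\eps)u^d}.
\end{equation}
In both cases $-\log F(u)=o(u^2)$, in the second by \eqref{rep}. So the exponential term is $o(F(u))$. In the regularly varying case the claim follows by letting $\eps\to0$.

In the second case $F$ decays faster than every power. By \eqref{sandwich} so does $\Fb$, and all moments of $M$ are finite. Put $h=h(u):=u^{\delta/2-1}$. Uniformly in $v\in[u/4,u]$ we have $h=o(a(v))$ and, by Lemma \ref{lem:V} b),
$$V(v+h,v)\le b\,\e[(u+M)^d\ind{M^2>u^{\delta/2}/2}]\to0.$$
Therefore, uniformly in these $v$,
\begin{equation}\label{fine}
F(v+h)\sim F(v)\qquad\text{and}\qquad T(v)\ge\p(R>v,M>v)\ge(1-o(1))\Fb(v+h).
\end{equation}
For large $u$ and either choice of $F$, this implies $\Fb(u-jh)\le2F(u-(j+1)h)\le2^{j+2}F(u)$ as long as $(j+1)h\le3u/4$. Lemma \ref{lem:V} a) gives $V(u-jh,u)\ge bju^{\delta/2}$. Hence
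\begin{align*}
\p(R>u,M\le u-h)&\le e^{-b\phi(1/2)u^d}+\sum_{1\le j\le u/(2h)}\Fb(u-(j+1)h)\,e^{-V(u-jh,u)}\\
&\le o(F(u))+F(u)\sum_{j\ge1}2^{j+3}e^{-bju^{\delta/2}}=o(F(u)).
\end{align*}
So $T(u)\le\Fb(u-h)+o(F(u))$. Since $u-h(u)$ takes all large values, this bound and \eqref{fine} prove the claim for both choices of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Parts a) and b) and the relation $T\sim\Fb$ follow from Lemma \ref{lem:equiv}, Corollary \ref{cor:main} and Section \ref{sec:evt}, as $T$ is positive everywhere. In both cases $H(t)=o(t^d)$. So $M/R\to1$ under $\p_u$ by the proof of Theorem \ref{thm:phase}, and Lemma \ref{lem:transfer} gives the point process convergence.

Fix $z\in\R$ and let $\gamma\rho^dT(u)=e^{-z}$. By Lemma \ref{lem:equiv} and the Mecke formula, with probability tending to one the nuclei in $W_\rho$ with mark above $u$ are exactly those with inradius above $u$. By Corollary \ref{cor:main}, we can choose finitely many $z$ such that, with limiting probability arbitrarily close to one, one of the corresponding levels is exceeded by exactly one inradius. The nucleus of that cell then also has the largest mark.
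\end{proof}

To see that Gaussian tails are the boundary, let $\Fb(t)=e^{-ct^2}$ with $0<c<b/2$, so that $a(t)=1/(2ct)$. Then
$$
\frac{T(u)}{\Fb(u)}=\int_{-u^2}^\infty c\exp\big(-cw-V\big(\sqrt{u^2+w},u\big)\big)\,\dx w\to0
$$
by Lemma \ref{lem:V} e). Dominated convergence applies because $V(\sqrt{u^2+w},u)\ge b|w|/2$ for $w<0$ and $u\ge1$, by Lemma \ref{lem:V} a).

\section{Proof of Theorem \ref{thm:gumbel}}\label{sec:gumbel}

\begin{proof}[Proof of part a)]
By Lemma \ref{lem:transfer} it suffices to find $\hat a$ with $T\in\Gamma(\hat a)$. Let $p$ be as in \eqref{karamata}. If $p\ne d$, then $H(t)/t^d$ tends to $0$ or $\infty$, and Proposition \ref{prop:excess} applies.

If $p=d$, put $\kappa(u):=H(u)/u^d$ and $\hat a(u):=u^{1-d}/(dI(\kappa(u)))$. Every sequence tending to infinity has a subsequence along which $\kappa(u)$ converges to some $\kappa\in[0,\infty]$. Along it, \eqref{seq} holds by regular variation. If $\kappa>\kappa^*$, then $\hat a\sim\tilde a$ by the continuity of $I$. If $\kappa\le\kappa^*$, then $I(\kappa(u))\sim\kappa(u)$, and $\hat a\sim a=\tilde a$ by \eqref{karamata}. In both cases Proposition \ref{prop:excess} gives $T(u+z\hat a(u))/T(u)\to e^{-z}$ for $z>0$ along the subsequence. Hence $T\in\Gamma(\hat a)$.
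\end{proof}

\begin{proof}[Proof of part b)]
We construct levels at which small and large marks contribute equally to $T$, but on different scales. Let $t_1:=10$ and $t_{n+1}:=t_n^3$. Let $a:[0,\infty)\to(0,1]$ be continuous, equal to $1$ outside the intervals $[t_n-n,t_n+n]$, and linear on both halves of each of them. Choose $a(t_n)$ such that $1/a$ has integral $t_n^{d+1}$ over the $n$-th interval, and put $\Fb(t):=\exp(-\int_0^t\dx s/a(s))$. The slope of $a$ tends to zero, so $\Fb\in\Gamma(a)$. Moreover, $\Fb(t)\le e^{-t}$. On $[2t_n,2t_n^2]$ we have $a=1$ and, uniformly, $H\sim t_n^{d+1}$.

Let $T_n(u):=\p(R>u,M\le2t_n)$. By Lemma \ref{lem:V} a), there are $c,C>0$ with $e^{-Cu^d}\le T_n(u)\le e^{-cu^d}$ for all $n$ and $u\ge4t_n$. For large $n$ we thus have $T_n>\Fb$ at $4t_n$ and, since $2d>d+1$, $T_n<\Fb$ at $t_n^2$. Choose $w_n\in(4t_n,t_n^2)$ with $T_n(w_n)=\Fb(w_n)$. By Lemma \ref{lem:V} c), the ratio $T_n(w_n+z)/T_n(w_n)$ tends to $0$ for $z>0$ and to $\infty$ for $z<0$.

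Fix $z>0$ and let $u=w_n+z$. Lemma \ref{lem:V} a) gives
$$
\p(R>u,\ 2t_n<M\le u)\le\Fb(u)\int_0^\infty e^{x-bux}\,\dx x=o(\Fb(u)).
$$
Lemma \ref{lem:V} b) gives $V(u+\eps,u)\to0$ for every $\eps>0$, whence $\p(R>u,M>u)\sim\Fb(u)=e^{-z}\Fb(w_n)$. Altogether, $T(w_n+z)/\Fb(w_n)$ tends to $e^{-z}$ for $z>0$ and to $\infty$ for $z<0$.

Define $\rho_n$ by $\gamma\rho_n^d\Fb(w_n)=1$. Corollary \ref{cor:main} yields
$$
R_{\max,\rho_n}-w_n\tod\max\{G,0\}.
$$
This law is non-degenerate and has an atom. By Corollary \ref{cor:main}, a non-degenerate limit as $\rho\to\infty$ would be an extreme value law, and hence continuous. This contradicts the convergence of types theorem.
\end{proof}

\end{document}
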